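# LEVI'S CONDITION FOR SINGULAR CHARACTERISTIC VARIETIES

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a second order condition under which the holomorphic solutions of an arbitrary linear system of partial differential equations extend across a characteristic boundary point. It is a condition of Levi type on the limits of the bicharacteristic spaces at smooth points of the characteristic variety. Nothing is assumed about the singularities of this variety, the multiplicities, or the lower order terms. Away from radial points, the condition is also necessary for extension to persist under perturbation of the boundary.

The same argument carries the analytic regularity theorem of Sato, Kawai and Kashiwara, and the extension theorem of Kashiwara and Kawai for elliptic systems, over to singular characteristic varieties.

## 1. Introduction

In 1910, E. E. Levi [13] found that the natural boundary of a holomorphic function of several variables satisfies a differential inequality. More precisely, let $\theta$ be a real $C^2$ function near $z_0\in\mathbb C^N$, with $\theta(z_0)=0$ and $\zeta_0=2\,\partial\theta/\partial z\,(z_0)\neq0$. If some holomorphic function on $\{\theta<0\}$ does not extend across $z_0$, then the real Hessian of $\theta$ satisfies

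$$0\le\theta''(w)+\theta''(iw)\qquad\text{whenever }\zeta_0\cdot w=0. \tag{1.1}$$

Lewy [14] later showed that the same form governs the solutions of the tangential Cauchy–Riemann equations.

Suppose now that the function solves a linear system $Pu=f$, with characteristic variety $V$. The first order restriction on its natural boundary is known for every system: by Zerner's theorem [24], $(z_0,\zeta_0)\in V$. The real counterpart is Sato's theorem that the analytic wave front set of a solution lies in $V$.

The second order theory was developed in the 1970s. Sato, Kawai and Kashiwara [18, Ch. III, §2.3] introduced a generalized Levi form, and proved that one negative eigenvalue forces the solutions to be microanalytic. Kashiwara and Kawai [8] deduced an extension theorem for elliptic systems, and Kawai [11] obtained finiteness theorems in the manner of Andreotti and Grauert [1]. Extension across simply characteristic points in the complex domain was studied by Tsuno [22] and Pallu de La Barrière [16]. For simple characteristics, degenerate Levi forms were later treated by Trépreau [21] and by Kashiwara and Schapira [10].

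The generalized Levi form is defined on the Hamilton vectors of the symbols that vanish on $V$. At a singular point of $V$ these vectors may all be zero, and the form then carries no information. Particular singularities have been analyzed, for example two crossing branches in [9], and symbols vanishing to constant order on a symplectic manifold, with conditions on the lower order terms, in [15]. To our knowledge, the problem of finding the Levi condition for a general system has remained open.

Our answer is as follows. At a smooth point of $V$, the symplectic orthogonal of the tangent space is the space of bicharacteristic directions. At an arbitrary point, we call any limit of these spaces a *bicharacteristic space*. In §4.1 we prove that if a solution does not extend across $z_0$, then there is a bicharacteristic space $E$ at $(z_0,\zeta_0)$ such that

$$4\operatorname{Re}\mu\cdot w\ \le\ \theta''(w+v)+\theta''(iw-iv)\qquad\text{whenever }(v,\mu)\in E,\ \ \zeta_0\cdot w=0. \tag{1.2}$$

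For the empty system this is (1.1). In §4.2 we prove the converse, up to an arbitrarily small perturbation of the boundary, when $E$ does not contain the radial vector. So, away from radial points, there is no further closed condition of second order on a natural boundary.

In §5 we turn to hyperfunctions. We show that if the Levi form has a negative direction on every bicharacteristic space at a real point, then all solutions are microanalytic there. The direction may vary from one space to another. Section 6 gives the corresponding extension and finiteness theorems for elliptic systems, and §7 contains examples. Our results concern solutions only. We do not treat the higher cohomology groups that are also considered in [18].

The classical proofs put $V$ in a normal form, which is not available here. We use instead the distance to the singularities. As Hartogs observed, its logarithm is plurisuperharmonic, and by Zerner's theorem its gradient defines a map into $V$. A device from the theory of viscosity solutions, due to Jensen [6] and in a related form to Słodkowski [20], supplies nearby points where this map can be differentiated. Whitney's condition (a) then relates the derivative to the smooth part of $V$. This is carried out in §3.

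## 2. Bicharacteristic spaces

We write $a\cdot b=\sum a_jb_j$ and $\langle a,b\rangle=\operatorname{Re}a\cdot\bar b$. For a real function $\theta$, we denote by $\theta''(a)$ the second derivative in the direction $a$. The symplectic form of $T^*\mathbb C^N$ is

$$\sigma\big((v,\mu),(v',\mu')\big)=\mu\cdot v'-\mu'\cdot v .$$

A set is *conic* if it is invariant under $(z,\zeta)\mapsto(z,t\zeta)$ for $t\in\mathbb C^*$. The *radial vector* at $(z,\zeta)$ is $(0,\zeta)$.

### 2.1. Characteristic varieties

Let $P$ be an $l\times k$ matrix of differential operators with holomorphic coefficients. Let $\operatorname{Char}P$ be the characteristic variety of $\mathcal M=\mathcal D^k/\mathcal D^lP$. It is a conic, involutive analytic set. A reference for this material is [7].

The annihilator of each generator of $\mathcal M$ is a coherent ideal. So, locally on the base, we have:

(2.1) *For each component $u_j$ of the unknown there are finitely many scalar operators $Q$ such that each $Qu_j$ is a differential expression in $Pu$, and the common zeros of their principal symbols lie in $\operatorname{Char}P$.*

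Thus Zerner's theorem for scalar operators [5, Theorem 9.4.7] applies to systems.

**Theorem 2.2** (Zerner). *Let $\theta,z_0,\zeta_0$ be as in §1, and let $u$ be holomorphic on $\{\theta<0\}$ near $z_0$. If $Pu$ extends holomorphically across $z_0$ and $(z_0,\zeta_0)\notin\operatorname{Char}P$, then $u$ extends across $z_0$.*

### 2.2. Limits of tangents

Let $V$ be an analytic set in $T^*\mathbb C^N$, and let $p\in V$.

*Definition* 2.3. The set $\mathcal B_pV$ of *bicharacteristic spaces* consists of all limits of $(T_{p_j}V)^\sigma$, where the $p_j$ are smooth points of $V$ tending to $p$.

The pairs $(p,E)$ with $E\in\mathcal B_pV$ form a closed set, which is proper over $V$. The dimension of $E$ is the codimension of a component of $V$ through $p$. If $V$ is conic, then $E$ is orthogonal to the radial vector; that is, $\zeta\cdot v=0$ for $(v,\mu)\in E$.

**Theorem 2.4** (Whitney [23]). *There is a locally finite partition of $V$ into complex manifolds $\Sigma$ such that, for each $p\in\Sigma$, some $E\in\mathcal B_pV$ is $\sigma$-orthogonal to $T_p\Sigma$.*

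To obtain this from [23], take a stratification satisfying condition (a), and approach $p$ through a stratum that is open in $V$.

*Definition* 2.5. A *boundary jet* is a triple $(z,\zeta,B)$, where $\zeta\ne0$ and $B$ is a real quadratic form on $\mathbb C^N$. The jet of $\theta$ at $z_0$ is $(z_0,\zeta_0,\theta'')$. For conic $V$, a jet is *$V$-convex* if $(z,\zeta)\in V$ and there is an $E\in\mathcal B_{(z,\zeta)}V$ such that

$$4\operatorname{Re}\mu\cdot w\le B(w+v)+B(iw-iv)\qquad\text{whenever }(v,\mu)\in E,\ \ \zeta\cdot w=0. \tag{2.6}$$

The $V$-convex jets form a closed set. The condition involves only the restriction of $B$ to the hyperplane $\zeta\cdot a=0$, and it is unchanged when $(\zeta,B)$ is multiplied by a positive number. So it does not depend on the defining function $\theta$.

*Remark* 2.7. Taking $w=v$ gives $\operatorname{Re}\mu\cdot v\le B(v)$. For smooth $V$, this says that the bicharacteristic curves stay out of $\{\theta<0\}$ to second order.

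### 2.3. Semiconvex functions

A function $f$ on a ball is *semiconvex* if $f+C|c|^2$ is convex for some $C$. We need the following two facts; see [17, Theorem 13.51] and [2, Lemma A.3].

**Theorem 2.8** (Alexandrov, Jensen). *Let $f$ be semiconvex.*

(a) *At almost every $c$, the function $f$ has a second order Taylor expansion, with Hessian operator $S$, and $\nabla f(c+a)=\nabla f(c)+Sa+o(|a|)$ along the points where $f$ is differentiable.*

(b) *Suppose that $f$ has a strict local maximum at $c_0$. Then every neighborhood of $c_0$ contains a set of positive measure of points $c$ such that $f+\ell$ has a local maximum at $c$ for some linear function $\ell$.*

## 3. The distance to the singularities

This section contains the estimate on which all of our extension and regularity theorems rest. Let $\theta,z_0,\zeta_0$ be as in §1. Let $d$ be the distance to $\{\theta\ge0\}$, and put $c_r=z_0-r\bar\zeta_0/|\zeta_0|$. Let $V$ be a conic analytic subset of a conic neighborhood of $(z_0,\zeta_0)$.

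**Proposition 3.1.** *Suppose that for each small $r>0$ there are a neighborhood $U$ of $c_r$, a positive function $R$ on $U$, and a map $z:U\to\mathbb C^N$ such that:*

(a) *$R\ge d$, with equality at $c_r$;*

(b) *$R(c')\le|z(c)-c'|$ for all $c,c'\in U$, with equality when $c'=c$;*

(c) *$-\log R$ is plurisubharmonic;*

(d) *$\big(z(c),\overline{z(c)-c}\big)\in V$ for all $c\in U$.*

*Then the jet of $\theta$ at $z_0$ is $V$-convex.*

*Proof.* We may take for $\theta$ the signed distance to the hypersurface, which is $C^2$ near $z_0$ [3, §14.6]. Then $|\zeta_0|=1$, and $d=-\theta$ near $c_r$.

*Step 1: Choice of a point.* Fix $r$ and put $f=-R$. By (b), $R$ is $1$-Lipschitz. After shrinking $U$, we may assume that all the points $z(c)$ are at distance at least $r/2$ from $U$. Then $f$ is a supremum of functions with uniformly bounded second derivatives, so it is semiconvex. Where $f$ is differentiable, (b) gives

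$$\nu(c):=\nabla f(c)=\frac{z(c)-c}{R(c)} .$$

On this set, (d) gives

$$g(c):=\big(c+R(c)\nu(c),\ \overline{\nu(c)}\big)\in V .$$

Any limit point $z$ of $z(c)$, as $c\to c_r$, satisfies $d\le|z-\cdot\,|$ with equality at $c_r$. Comparing gradients shows that $z=z_0$. Hence $g(c)\to(z_0,\zeta_0)$.

By (a), the semiconvex function $f-\theta-|c-c_r|^4$ has a strict maximum at $c_r$. Partition $V$ as in Theorem 2.4. Given $\delta>0$, Theorem 2.8 and the Lebesgue density theorem provide a point $c$, with $|c-c_r|<\delta$, such that:

- Theorem 2.8(a) holds for $f$ at $c$;
- the form $B(a,b)=\langle Sa,b\rangle$ satisfies

$$B(a):=B(a,a)\le\theta''_c(a)+12\delta^2|a|^2 ; \tag{3.2}$$

- $c$ is a density point of $g^{-1}(\Sigma)$, where $\Sigma$ is the stratum containing $g(c)$.

*Step 2: The derivative of $g$.* Write $R,\nu$ for the values at $c$, and put $\zeta=\bar\nu$. Let $\pi$ be the orthogonal projection onto the real hyperplane $\nu^\perp$. Since $|\nabla f|=1$ almost everywhere, the image of $S$ lies in $\nu^\perp$. The map $g$ is differentiable at $c$ along its domain, and

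$$dg(b)=\big(b+RSb,\ \overline{Sb}\big)\qquad\text{for }b\in\nu^\perp .$$

A local equation of $\Sigma$, composed with $g$, vanishes on a set of density one at $c$. Its derivative at $c$ is therefore zero, so $dg$ takes values in $T_{g(c)}\Sigma$. Choose $E_c\in\mathcal B_{g(c)}V$ orthogonal to this tangent space.

Let $(v,\mu)\in E_c$. As $\zeta\cdot v=0$, the vectors

$$a=v-R\,\pi(\bar\mu),\qquad a'=iv-R\,\pi(\overline{i\mu})$$

lie in $\nu^\perp$. Take the real part of the equation $\sigma((v,\mu),dg(b))=0$, and do the same for $(iv,i\mu)$. This gives

$$B(a,b)=\operatorname{Re}\mu\cdot b,\qquad B(a',b)=\operatorname{Re}i\mu\cdot b\qquad\text{for }b\in\nu^\perp . \tag{3.3}$$

*Step 3: The inequality.* Let $\zeta\cdot w=0$, so that $w,iw\in\nu^\perp$. The Hessian of $-\log R$ on $\nu^\perp$ is $B/R$. By (c) and the mean value inequality on small circles, $B(w)+B(iw)\ge0$. From (3.3) we get

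$$\begin{aligned}
B(w+a)&=B(w)+2\operatorname{Re}\mu\cdot w+\operatorname{Re}\mu\cdot v-R\,|\pi(\bar\mu)|^2,\\
B(iw-a')&=B(iw)+2\operatorname{Re}\mu\cdot w-\operatorname{Re}\mu\cdot v-R\,|\pi(\overline{i\mu})|^2 .
\end{aligned}$$

Adding these,

$$4\operatorname{Re}\mu\cdot w\le B(w+a)+B(iw-a')+2R|\mu|^2 . \tag{3.4}$$

Bound the right side by (3.2). Now let $r\to0$, and let $\delta\to0$ so fast that $R\to0$ and $g(c)\to(z_0,\zeta_0)$. Along a subsequence, $E_c$ converges to some $E\in\mathcal B_{(z_0,\zeta_0)}V$. Every vector of $E$ is a limit of vectors of $E_c$, and likewise for the hyperplanes $\zeta\cdot w=0$. In the limit, (3.4) becomes (1.2). □

## 4. Holomorphic solutions

Say that $P$ has the *extension property* for $(\theta,z_0)$ if the following holds: whenever $u$ is holomorphic on $\{\theta<0\}$ near $z_0$ and $Pu$ extends holomorphically across $z_0$, so does $u$.

### 4.1. The extension theorem

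**Theorem 4.1.** *Let $V$ be a conic analytic set containing $\operatorname{Char}P$. If the jet of $\theta$ at $z_0$ is not $V$-convex, then $P$ has the extension property for $(\theta,z_0)$.*

*Proof.* Suppose that $Pu$ extends and $u$ does not. Let $R(c)$ be the radius of the largest ball about $c$ to which the germ of $u$ at $c$ extends. We check the hypotheses of Proposition 3.1 on a small ball $U$ about $c_r$. On $U$ the function $R$ is $1$-Lipschitz.

(a) Clearly $R\ge d$. If $R(c_r)>r$, then $u$ extends across $z_0$, because $\{\theta<0\}$ is locally connected at $z_0$.

(b) Choose a point $z(c)$ of the sphere $|z-c|=R(c)$ across which the extension cannot be continued. For $c,c'\in U$, the two extensions agree on $U$, hence on the convex intersection of their balls. So $z(c)$ is not interior to the ball about $c'$.

(c) The Cauchy–Hadamard formula reads

$$-\log R(c)=\limsup_{k\to\infty}\frac1k\log\sup_{|a|\le1}\Big|\frac1{k!}\frac{d^k}{dt^k}u(c+ta)\big|_{t=0}\Big| .$$

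The terms of this sequence are plurisubharmonic in $c$ and locally uniformly bounded above. By Fatou's lemma, the continuous function $-\log R$ satisfies the mean value inequality on complex lines.

(d) For small $r$, all of these balls lie in the domain where $P$ and the extension of $Pu$ are holomorphic. Apply Theorem 2.2 to the ball about $c$, at the point $z(c)$. □

### 4.2. The converse

In this subsection $V=\operatorname{Char}P$. Since $V$ is involutive, its bicharacteristic spaces are isotropic. Call such a space *radial* if it contains the radial vector.

We use the structure theorem of [18, Ch. II, §5.3]. Among the smooth points of $V$ with non-radial bicharacteristic space, there is a dense open set $V^\circ$ with the following property. Near a point of $V^\circ$, a quantized contact transformation takes $V$ to $\{\zeta_1=\dots=\zeta_e=0\}$, for some $e<N$. Over the microdifferential operators of infinite order, it takes $\mathcal M$ to a nonzero direct sum of copies of the system

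$$\partial_1u=\dots=\partial_eu=0 .$$

**Lemma 4.2.** *Let $p=(z,\zeta)\in V^\circ$ and $H=\{a:\zeta\cdot a=0\}$. Let $C:H\to H^*$ be symmetric, and suppose that $\mu|_H=Cv$ for all $(v,\mu)\in(T_pV)^\sigma$. Then there are:*

- *a holomorphic function $\varphi$ near $z$, with $\varphi(z)=0$, $d\varphi(z)=\zeta$, and Hessian $C$ on $H$;*
- *a number $\delta>0$ and a holomorphic function $u$ on $\{\operatorname{Re}\varphi<\delta|\operatorname{Im}\varphi|\}$ near $z$, such that $Pu$ extends across $z$ and $u$ does not.*

*Proof.* The Lagrangian subspace $\{(a,\mu):a\in H,\ \mu|_H=Ca\}$ contains the radial vector and $(T_pV)^\sigma$. In the normal form it is the product of $\mathbb C^e$ with a Lagrangian subspace, containing the radial vector, in the remaining variables. So it is tangent to a conic Lagrangian manifold $\Lambda\subset V$. The projection of $\Lambda$ to the base has the maximal rank $N-1$ at $p$. Hence $\Lambda$ is the conormal bundle of a smooth hypersurface $Y=\{\varphi=0\}$, with $\varphi$ as stated.

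The functions on the sectors in the statement, modulo those holomorphic at $z$, form the stalk at $p$ of the sheaf $\mathcal C^{\mathbb R}_{Y}$ of holomorphic microfunctions. By a further contact transformation in the remaining variables, we may arrange that $\Lambda$ goes to the conormal bundle of $Y'=\{z_N=0\}$. The quantized transformation then takes $\mathcal C^{\mathbb R}_Y$ to $\mathcal C^{\mathbb R}_{Y'}$ [18, Ch. II]. The class of $1/z_N$ is a nonzero solution of the transformed system. □

**Theorem 4.3.** *Suppose that a boundary jet $(z_0,\zeta_0,B_0)$ satisfies (2.6) for a non-radial $E\in\mathcal B_{(z_0,\zeta_0)}V$. Then it is a limit of jets of quadratic polynomials for which $P$ does not have the extension property.*

*Proof.* If $(0,\mu)\in E$, then (2.6) for small $w$ shows that $\mu$ is a multiple of $\zeta_0$. So $\mu=0$. Replacing $B_0$ by $B=B_0+\epsilon|\cdot|^2$ adds $2\epsilon(|w|^2+|v|^2)$ to the right side of (2.6). The inequality is then strict unless $v,\mu,w$ all vanish. By compactness, it remains strict at suitable points $p=(z,\zeta)\in V^\circ$, arbitrarily near $(z_0,\zeta_0)$, with $(T_pV)^\sigma$ in place of $E$.

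Fix such a point, and let $H$ be as in Lemma 4.2. The case $v=\mu=0$ shows that the Hermitian part of $B|_H$ is positive definite. In suitable linear coordinates on $H$,

$$B(a)=\operatorname{Re}C_0a\cdot a+|a|^2$$

with $C_0$ symmetric. The pairs $(v,\mu')=(v,\mu|_H-C_0v)$, for $(v,\mu)\in(T_pV)^\sigma$, form an isotropic subspace $F$ of $H\oplus H^*$. For a nonzero pair, the strict inequality reads

$$4\operatorname{Re}\mu'\cdot w<2|w|^2+2|v|^2 .$$

Taking $w=\overline{\mu'}$ gives $|\mu'|<|v|$.

Let $\iota(v,\mu')=(\overline{\mu'},\bar v)$. The form $i\sigma$ is real for this conjugation, and $\sigma(\iota x,x)=|v|^2-|\mu'|^2$ for $x=(v,\mu')$. So $F$ is a positive isotropic subspace. Adding to it a positive Lagrangian of the symplectic complement of $F\oplus\iota F$, we obtain a positive Lagrangian of $H\oplus H^*$. This is the graph of a symmetric matrix $C_1$ of norm less than one.

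Apply Lemma 4.2 with $C=C_0+C_1$, and put

$$\theta(z+a)=\operatorname{Re}\zeta\cdot a+\tfrac12B(a).$$

The function $\theta-\operatorname{Re}\varphi$ is critical at $z$, and its Hessian is positive definite on $H$. Therefore $\theta\ge\operatorname{Re}\varphi-M|\varphi|^2$ near $z$, for some $M$. It follows that $\{\theta<0\}$ is contained, near $z$, in the sector of Lemma 4.2. The function $u$ of that lemma violates the extension property. □

Since $V$-convexity is a closed condition, Theorems 4.1 and 4.3 give:

**Corollary 4.4.** *Suppose that no bicharacteristic space of $\operatorname{Char}P$ at $(z_0,\zeta_0)$ is radial. Then the following are equivalent:*

(i) *$P$ has the extension property for every $(\tilde\theta,\tilde z)$ whose jet is sufficiently near that of $(\theta,z_0)$;*

(ii) *every bicharacteristic space at $(z_0,\zeta_0)$ violates (1.2).*

*In particular, (i) depends only on the set $\operatorname{Char}P$.*

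## 5. The analytic wave front set

Now let $P$ have analytic coefficients on an open subset of $\mathbb R^n$. At a real point of $T^*\mathbb C^n$, the *Levi form* is

$$L(v,\mu)=\operatorname{Im}\mu\cdot\bar v .$$

On a Hamilton vector $H_f=(f_\xi,-f_x)$ it takes the value $\frac1{2i}\{f,\bar f\}$.

**Theorem 5.1.** *Let $V$ be a conic analytic set containing $\operatorname{Char}P$, and let $u$ be a vector of hyperfunctions. If $p\in WF_A(u)\setminus WF_A(Pu)$, then $p\in V$, and $L$ is positive semidefinite on some $E\in\mathcal B_pV$.*

*Remark* 5.2. If $f$ vanishes on $V$, then $H_f(p)$ belongs to every $E\in\mathcal B_pV$. So the theorem contains the regularity theorem of [18] for differential systems.

### 5.1. The indicator function

Let $p=(0,\xi_0)$. By (2.1), we may assume that $u$ is scalar, and that $p\notin WF_A(Qu)$ for finitely many scalar operators $Q$ whose principal symbols have their common zeros in $V$. Choose $\varrho>0$ so that their coefficients are holomorphic near the closed polydisc of radius $2\varrho$. By flabbiness, we may also assume that $u$ is an analytic functional carried by the real ball $K$ of radius $\varrho/6n$.

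Following Sjöstrand [19], set

$$T_\lambda u(z)=\big\langle u(y),\,e^{-\lambda(z-y)^2/2}\big\rangle,\qquad\Phi(z)=\tfrac12|\operatorname{Im}z|^2,\qquad z_0=-i\xi_0 .$$

By [5, Theorem 9.6.3], $p\notin WF_A(u)$ if and only if $|T_\lambda u|\le Ce^{\lambda(\Phi-c)}$ near $z_0$, for some $C,c>0$ and all $\lambda>0$.

Put $\psi_\lambda=\lambda^{-1}\log|T_\lambda u|$ and

$$\Psi(z)=\limsup_{\lambda\to\infty,\ z'\to z}\psi_\lambda(z') .$$

This is the decreasing limit of the upper regularizations of $\sup_{\lambda\ge k}\psi_\lambda$, so it is plurisubharmonic. Since $u$ is carried by a real set, $\Psi\le\Phi$. Since $p\in WF_A(u)$, we have $\Psi(z_0)=\Phi(z_0)$.

Let $\chi(z,\zeta)=(z+\zeta,-i\zeta)$. Then $\chi(z_0,i\xi_0)=p$ and $\chi^*\sigma=-i\sigma$. The next lemma takes the place of Zerner's theorem. It is proved in Appendix A.

**Lemma 5.3.** *Given $M\ge1$ and $b>0$, there is a $\gamma>0$ with the following property. Suppose that $|z_1-z_0|+|\zeta_1-i\xi_0|<\gamma$, that $\Psi(z_1)>\Phi(z_1)-\gamma$, and that*

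$$\Psi(z_1+a)\le\Psi(z_1)+\operatorname{Re}\zeta_1\cdot a+M|a|^2\qquad\text{for }|a|\le2b .$$

*Then $\chi(z_1,\zeta_1)\in V$.*

### 5.2. Proof of Theorem 5.1

We apply Proposition 3.1 in $\mathbb C^{n+1}$, with coordinates $(z,s)$, to

$$\theta=\Phi(z)-\operatorname{Re}s,\qquad\hat V=\{(z,s;\zeta,\tau):\tau\ne0,\ \chi(z,-\zeta/\tau)\in V\}.$$

The base point is $q_0=(z_0,\Phi(z_0))$, and the covector there is $(i\xi_0,-1)$.

The closed set $Z=\{\operatorname{Re}s\le\Psi(z)\}$ contains $q_0$ and lies in $\{\theta\ge0\}$. Its complement is pseudoconvex. Let $R$ be the distance to $Z$, and let $q(c)=(z_1,s_1)$ be a point of $Z$ nearest to $c$. Hypotheses (a) and (b) are clear, and (c) is [4, Theorem 2.6.7].

To check (d), fix $r$ and let $c\to c_r$. Then $q(c)\to q_0$. Since $Z$ is invariant under imaginary translations in $s$, the covector $\overline{q(c)-c}$ is a positive multiple of $(\zeta_1,-1)$, where $\zeta_1\to i\xi_0$. The open ball of radius $R(c)$ about $c$ misses $Z$. In the slice $\operatorname{Im}s=\operatorname{Im}s_1$, its lower boundary over $z_1+a$ is a graph

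$$\operatorname{Re}s=\operatorname{Re}s_1+\operatorname{Re}\zeta_1\cdot a+O(|a|^2),$$

with constant and range depending only on $r$ and $\xi_0$. The function $\Psi$ lies below this graph, and $\Psi(z_1)=\operatorname{Re}s_1\to\Phi(z_0)$. So Lemma 5.3 gives (d) for $c$ near $c_r$.

The set $\hat V$ is the inverse image of $V$ under a submersion. Differentiating, one finds that its bicharacteristic spaces at the base point are

$$\big\{\big((v,\,i\xi_0\cdot v),\,(\mu,0)\big):\chi(v,\mu)\in E\big\},\qquad E\in\mathcal B_pV .$$

By Proposition 3.1, one of them satisfies (2.6). Applied to the vector $(w,\,i\xi_0\cdot w)$, this gives

$$4\operatorname{Re}\mu\cdot w\le|\operatorname{Im}(w+v)|^2+|\operatorname{Re}(w-v)|^2=|w-\bar v|^2$$

for every $w\in\mathbb C^n$. Taking $w=\bar v+2\bar\mu$, we obtain

$$L\big(\chi(v,\mu)\big)=-\operatorname{Re}\mu\cdot\overline{(v+\mu)}\ge0 .\qquad\square$$

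## 6. Elliptic systems

Let $\rho$ be a $C^2$ function near $0\in\mathbb R^n$, with $\rho(0)=0$ and $\rho'(0)\ne0$. We extend its Hessian to a complex bilinear form. Let $V\supset\operatorname{Char}P$ be a conic analytic set with no nonzero real covectors.

**Theorem 6.1.** *Let $u$ be analytic on $\{\rho<0\}$ near $0$. Suppose that $Pu$ extends analytically across $0$ and $u$ does not. Then there are a point $(0,\zeta)\in V$ with $\operatorname{Re}\zeta=\rho'(0)$, a space $E\in\mathcal B_{(0,\zeta)}V$, and a subspace $F\subset E$ of codimension at most one, such that*

$$\rho'(0)\cdot v=0\quad\text{and}\quad\operatorname{Re}\mu\cdot\bar v\le\rho''(v,\bar v)\qquad\text{for all }(v,\mu)\in F. \tag{6.2}$$

For the Cauchy–Riemann system, (6.2) is again Levi's condition.

*Proof.* For $0<\delta\le1$ put $\rho_\delta=\rho+\delta|x|^2$. Fix $r$ so small that all the data are defined, and $\rho_\delta'\neq0$, for $|x|\le2r$. For $A>0$ and $t\le0$, set

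$$\theta_A(x+iy)=\rho_\delta(x)+\tfrac A2|y|^2,\qquad D(t)=\{|x|<r,\ \theta_A<t\}.$$

The fibers of $D(t)$ over $\mathbb R^n$ are balls about $y=0$. So a holomorphic extension of $u$ to $D(t)$ is unique if it exists. Let $t_A\le0$ be the largest $t$ for which it exists.

Let $0<\eta<r$. The set $\{\eta\le|x|\le r,\ \rho_\delta\le0\}$ is compact in $\{\rho<0\}$, and $|y|=O(A^{-1/2})$ on $D(0)$. So for large $A$, the function $u$ is holomorphic near $\{\eta\le|x|\le r,\ \theta_A\le0\}$.

Suppose that the extension to $D(t_A)$ could also be continued across every point with $\theta_A=t_A$ and $|x|<\eta$. The local continuations would patch to give one near the compact set $\{|x|\le r,\ \theta_A\le t_A\}$. If $t_A<0$, this contradicts maximality. If $t_A=0$, it extends $u$ across $0$. Hence there is a point $z_A=x_A+iy_A$, with $|x_A|<\eta$, at which continuation fails.

By Theorem 4.1, the jet of $\theta_A-t_A$ at $z_A$ satisfies (2.6) for some $E_A$. Its covector is

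$$\zeta_A=\rho_\delta'(x_A)-iAy_A .$$

Let $F_A\subset E_A$ be defined by $\rho_\delta'(x_A)\cdot v=0$. On $F_A$ we have both $\zeta_A\cdot v=0$ and $\zeta_A\cdot\bar v=0$, so we may take $w=\bar v$ in (2.6). The vectors $w+v=2\operatorname{Re}v$ and $iw-iv=2\operatorname{Im}v$ are real. Therefore $A$ drops out, and

$$\operatorname{Re}\mu\cdot\bar v\le\rho_\delta''(x_A)(v,\bar v)\qquad\text{on }F_A .$$

Let $\delta,\eta\to0$, with $A\to\infty$ sufficiently fast. Then $z_A\to0$. The vectors $Ay_A$ stay bounded, since otherwise a limit of $\zeta_A/|\zeta_A|$ would be a nonzero imaginary covector in $V$. Passing to a subsequence along which $\zeta_A$, $E_A$ and $F_A$ converge completes the proof. □

Call a boundary point *concave* for $P$ if, in some analytic chart centered there, no triple $(\zeta,E,F)$ as in Theorem 6.1 exists.

**Corollary 6.3.** *Let $P$ be an elliptic analytic system on a real analytic manifold. Let $\Omega$ be a relatively compact open set with $C^2$ boundary, concave at every point. Then the solutions of $Pu=0$ on $\Omega$ form a finite dimensional space.*

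*Proof.* With the topology of locally uniform convergence, the solutions form a Fréchet space. By ellipticity, its bounded sets are relatively compact. By Theorem 6.1, every solution is bounded on $\Omega$. The open mapping theorem then shows that the topology is given by the supremum norm. So the space is a locally compact Banach space. □

## 7. Examples

*Example* 7.1 (Products). Let $P$ be scalar, with principal symbol $f_1^{m_1}\cdots f_k^{m_k}$ near a real point $p$. Suppose that $f_j(p)=0$ and $\frac1{2i}\{f_j,\bar f_j\}(p)<0$ for every $j$. The bicharacteristic spaces are the lines $\mathbb CH_{f_j}$. By Theorem 5.1, $P$ is analytic hypoelliptic at $p$. This holds for any number of branches, in any mutual position, and for all lower order terms.

*Example* 7.2. One negative bicharacteristic space is not enough. The operator $D_1^2+x_1^2D_2^2-D_2$ has one negative and one positive bicharacteristic line at $(0,0;0,1)$. It annihilates

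$$\int_0^\infty e^{itx_2-tx_1^2/2}\,dt,$$

which is singular at that point.

*Example* 7.3 (Heisenberg groups). On $\mathbb C^k\times\mathbb R$ let

$$\bar L_j=\partial/\partial\bar z_j-i\epsilon_jz_j\,\partial/\partial t,$$

where $a$ of the signs $\epsilon_j$ are positive and $b=k-a$ are negative. Let the $F_\alpha$ be homogeneous polynomials whose common zeros form a cone $Y\subset\mathbb C^k$. Consider equations $F_\alpha(\bar L)u+R_\alpha u=0$, where each $R_\alpha$ is any analytic operator of order less than $\deg F_\alpha$.

Let $\ell_j$ be the symbol of $\bar L_j$, and let $\tau$ be dual to $t$. Where $\tau\neq0$, the bicharacteristic spaces of $V=\ell^{-1}(Y)$ are subspaces of codimension at most $\dim Y$ in the span of the $H_{\ell_j}$. On this span $L$ has signature $(a,b)$ or $(b,a)$. So if $\dim Y<\min(a,b)$, then every solution has $WF_A(u)\subset\{\tau=0\}$.

The case $Y=\{0\}$ is classical. If $Y$ lies in no hyperplane, then the generalized Levi form of the set $V$ is zero along $\ell=0$.

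*Example* 7.4 (Symmetric spaces). Consider an $n$-dimensional Riemannian symmetric space, possibly flat. Suppose that $V\supset\operatorname{Char}P$ is invariant under the transvections, has no nonzero real covectors, and has codimension at least $e\ge2$. In normal coordinates, invariance forces $\mu=0$ on every bicharacteristic space over the origin.

Thus (6.2) requires $\rho''$ to be positive semidefinite on a subspace of dimension $e-1$ of the complexified tangent hyperplane. So solutions extend as soon as $\rho''$ has $n-e+1$ negative eigenvalues on that hyperplane. In particular, they extend locally into every obstacle with positive principal curvatures. The lower order terms of $P$ need not be invariant.

For the joint eigenfunctions of the invariant operators on a space of noncompact type, the fiber of $V$ is the nilpotent cone and $e$ is the rank [12].

## Appendix A. Proof of Lemma 5.3

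Put $\phi(z_1+a)=\operatorname{Re}\zeta_1\cdot a+2M|a|^2$. On the ball $|z-z_1|\le2b$, the function $\Psi-\phi$ has a strict maximum at $z_1$. Choose a sequence $\lambda\to\infty$ and points $z'_\lambda\to z_1$ with $\psi_\lambda(z'_\lambda)\to\Psi(z_1)$. Let $z_\lambda$ maximize $\psi_\lambda-\phi$ on the ball. By strictness, $z_\lambda\to z_1$ and $\psi_\lambda(z_\lambda)\to\Psi(z_1)$.

Put $\zeta_\lambda=2\,\partial\phi/\partial z\,(z_\lambda)$ and $y_\lambda=z_\lambda+\zeta_\lambda$. For large $\lambda$,

$$\psi_\lambda(z_\lambda+a)\le\psi_\lambda(z_\lambda)+\operatorname{Re}\zeta_\lambda\cdot a+2M|a|^2\qquad\text{for }|a|\le b. \tag{A.1}$$

For $g$ holomorphic near $K$, define

$$m_\lambda(g)=\frac{\langle u,\ g(y)\,e^{-\lambda(z_\lambda-y)^2/2}\rangle}{T_\lambda u(z_\lambda)} .$$

*Claim.* Let $\gamma$ be small. If the $g_\lambda$ are holomorphic and uniformly bounded on the polydisc of radius $2\varrho$, then $m_\lambda(g_\lambda)-g_\lambda(y_\lambda)\to0$.

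Completing the square gives

$$m_\lambda\big(e^{t\cdot(y-y_\lambda)}\big)=e^{-t\cdot\zeta_\lambda+t\cdot t/2\lambda}\ \frac{T_\lambda u(z_\lambda+t/\lambda)}{T_\lambda u(z_\lambda)} .$$

By (A.1), this is at most $e^{3M|t|^2/\lambda}$ in modulus for $|t|\le b\lambda$. Apply Cauchy's inequality on the polydisc of radius $(j\lambda/3Mn)^{1/2}$, where $j=|\beta|$. We get

$$\big|m_\lambda\big((y-y_\lambda)^\beta\big)\big|\le\big(3e^2Mn\,j/\lambda\big)^{j/2}\qquad\text{for }1\le j\le3Mb^2\lambda. \tag{A.2}$$

Choose $0<\kappa\le3Mb^2$ with $n\varrho^{-1}(3e^2Mn\kappa)^{1/2}\le\frac12$. Require that $\gamma<\min(\varrho/6n,\ \kappa\log2)$. Then $|y_\lambda|<\varrho/6n$ for large $\lambda$.

Expand $g_\lambda$ at $y_\lambda$. There are at most $n^j$ Taylor coefficients of order $j$, each bounded by $C\varrho^{-j}$. For $1\le j\le\kappa\lambda$, (A.2) shows that the terms of order $j$ contribute at most $C2^{-j}$ to $m_\lambda(g_\lambda)$. For fixed $j$, their contribution tends to zero. So the sum over $1\le j\le\kappa\lambda$ tends to zero.

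The remainder of the series is $O(2^{-\kappa\lambda})$ on the complex $\epsilon$-neighborhood of $K$, for any $\epsilon\le\varrho/6n$. Since $u$ is carried by $K$, it contributes at most

$$C_\epsilon\exp\Big(\lambda\Big[-\kappa\log2+\tfrac12\big(|\operatorname{Im}z_\lambda|+\epsilon\big)^2-\psi_\lambda(z_\lambda)\Big]\Big).$$

This tends to zero for small $\epsilon$, because $\Phi(z_1)-\Psi(z_1)<\gamma$. The claim follows.

Now let $Q$ be one of the operators of §5.1, with order $k$ and principal symbol $q$. Applying the transpose of $\lambda^{-k}Q$ to $e^{-\lambda(z_\lambda-y)^2/2}$ multiplies it by

$$g_\lambda(y)=q\big(y,\ i(z_\lambda-y)\big)+O(1/\lambda).$$

By the claim, $m_\lambda(g_\lambda)\to q(\chi(z_1,\zeta_1))$. On the other hand,

$$m_\lambda(g_\lambda)=\lambda^{-k}\,\frac{T_\lambda(Qu)(z_\lambda)}{T_\lambda u(z_\lambda)} .$$

Since $p\notin WF_A(Qu)$, this tends to zero if $\gamma$ is small enough. Hence all the symbols $q$ vanish at $\chi(z_1,\zeta_1)$, and this point lies in $V$. □
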